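# Exact Finite-Size Correction to the Entanglement Entropy of Excited Eigenstates of the Noncritical Quantum Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** At noncritical fields, the average eigenstate entanglement entropy of a quantum Ising chain with $L$ sites has been conjectured to differ from that of noninteracting fermions by a term of order $1/L$. Here we prove this for the von Neumann entropy at every subsystem fraction, and obtain the exact field dependence of that term. The result follows from a formula for all gapped translationally invariant quadratic chains with real finite-range couplings. Their $1/L$ term is an explicit functional of the Bogoliubov angle, with two positive model-independent coefficients. The formula also shows that the finite-size correction for noninteracting fermions, reported to be exponentially small, is a power law.

*Introduction.* In ground states of one-dimensional systems, the scaling of the entanglement entropy distinguishes critical from noncritical points [1]. In typical excited eigenstates the entropy is extensive, and such information has to be sought in subleading terms. Closed-form averages are available for random quadratic Hamiltonians and random Gaussian states [2,3]. For translationally invariant quadratic models, published results rest on moment bounds and on numerics in small chains [4–7].

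Vidmar, Hackl, Bianchi, and Rigol [5] compared the average entropy densities of the quantum Ising model, $s_{\rm qI}$, and of noninteracting fermions, $s_{\rm NI}$. They conjectured that the difference is proportional to $1/L$ at the critical field and to $1/L^2$ elsewhere, and they fitted the latter amplitude with empirical functions of the field. Their analytical evidence concerns the second moment of the correlation matrix, and was extended to the XY chain in Ref. [6]. Bounds built from finitely many moments differ by an extensive amount, so they do not determine subleading terms. The reference value $s_{\rm NI}$ has itself been reported to converge exponentially in $L$ [4,5,7].

The first goal of this Letter is to prove the noncritical part of the conjecture and to find its amplitude. The second is to identify which part of the correction is universal. The critical point is not treated here.

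*Model.* We consider

$$\hat H=\frac12\sum_{j=1}^L\sum_l t_l\,(\hat f_j^\dagger-\hat f_j)(\hat f_{j+l}^\dagger+\hat f_{j+l}),\qquad \sum_l t_le^{ikl}=\varepsilon_ke^{i\theta_k},\tag{1}$$

with $L$ even and finitely many real $t_l$. The chain is *gapped* if $\varepsilon_k>0$ for all $k$. Then $e^{i\theta_k}$ is analytic and $e^{i\theta_{-k}}=e^{-i\theta_k}$. The Ising model in a field $h\ge0$ has $t_0=-h$ and $t_1=-1$, and is gapped for $h\neq1$.

As the Jordan-Wigner transformation requires, we use antiperiodic boundary conditions in the even sector and periodic ones in the odd sector. The Gaussian eigenstates $|m\rangle$ are labeled by quasiparticle signs $N_k=\pm1$, whose product is fixed in each sector. The eigenstates of noninteracting fermions have $\theta_k=0$ and unrestricted signs.

*Bipartite entanglement entropy.* Let $S_m$ be the von Neumann entropy of a block of $L_A=fL$ sites, with $f\in(0,1/2]$ fixed. Larger $f$ follows by exchanging the blocks. We write $S=2^{-L}\sum_mS_m$ and $s=S/(L_A\ln2)$.

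**Theorem I (Average $s_{\rm qI}$).** There are constants $s_\infty$ and $a,b,c>0$, depending only on $f$, such that

$$s_{\rm NI}=s_\infty-\frac{a}{3f\ln2}\,\frac1{L^2}+O(L^{-2-c}),\tag{2}$$

and, for every $h\ne1$,

$$s_{\rm qI}-s_{\rm NI}=\frac{\Gamma(h)}{L^2}+O(L^{-2-c}),\qquad \Gamma(h)=\frac1{2f\ln2}\left[\frac{a+2b}{|1-h^2|}+a\,\mathbb 1_{h<1}\right].\tag{3}$$

**Corollary I.** The convergence of $s_{\rm NI}$ is not exponential at any subsystem fraction.

**Corollary II.** $\Gamma(h)$ diverges as $1/|1-h|$, with the same amplitude on both sides of the transition. For $0<h<1$,

$$\Gamma(h)-h^{-2}\,\Gamma(1/h)=\tfrac32\lim_{L\to\infty}L^2(s_\infty-s_{\rm NI}).$$

*Analytical results for the determinants.* Label the momenta by $x\in\mathbb Z_L$, and set $z_x=e^{ik_x}$. For $0<\lambda<1$ define the weights $w_k=1+\lambda N_k$ and $w'_k=1-\lambda N_{-k}$. Then (Sec. S1)

$$S_m=L_A\ln2+\frac12\int_0^1\frac{d\lambda}{\lambda^2}\ln D_\theta .\tag{4}$$

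Here $D_\theta$ is the determinant of $w\oplus w'$ compressed to the space of pairs $(g+e^{i\theta}g',\,g-e^{i\theta}g')/\sqrt2$, where $g,g'$ are polynomials in $z$ of degree less than $L_A$. We restrict all $\lambda$ integrals to $[L^{-3},1-L^{-3}]$, which changes $S_m$ by $O(L^{-2}\ln L)$.

Let $|n-fL|\le\sqrt L$, and equip the polynomials of degree less than $n$ with the inner product $\langle g,g'\rangle=L^{-1}\sum_xw_x\overline{g(z_x)}g'(z_x)$. Let $T_{jl}=\langle z^j,z^l\rangle$, and let $\mathcal K(z,z')=\sum_{jl}(T^{-1})_{jl}z^j\bar z'^l$ be the reproducing kernel. Define

$$p(z)=\frac{\mathcal K(z,0)}{\sqrt{\mathcal K(0,0)}},\qquad K_{xy}=\frac{\sqrt{w_xw_y}}L\,\mathcal K(z_x,z_y),$$

$$\rho_x=w_x|p(z_x)|^2,\qquad v_x=K_{xx}(1-K_{xx}),\qquad \zeta_x=p_+(z_x)\,p_-(z_x).$$

The labels $\pm$ mean that $N_x$ is set to $\pm1$. We write $\partial_xA=(A_+-A_-)/2$.

By default, $\mathbb E$ averages over independent uniform signs. In the *paired ensemble*, the pairs $(N_x,N_{x+L/2})$ are independent, and each consists of unbiased signs with correlation $\tau\in[0,1]$. The sequence $p(z_x)$ is stationary in both ensembles, and its law is the same for both boundary conditions.

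We write $A\prec B$, or $A=O_\prec(B)$, if for every $\eta>0$ the probability of $|A|>L^\eta B$ decays faster than any power of $L$, uniformly in $\lambda$, $\tau$, and $n$. All our variables are bounded by powers of $L$, so such estimates can be averaged and integrated.

The following lemmas are proved in Secs. S2–S4. We abbreviate $\Phi(\zeta,\zeta')=|\zeta\zeta'|-{\rm Re}\,\zeta\bar\zeta'\ge0$.

**Lemma 1 (Delocalization).** In both ensembles, $\tilde\rho_x\equiv\rho_x/v_x\prec1$ and $\zeta_x\prec1$.

**Lemma 2 (Sign flips).** (i) In both ensembles, $\partial_x\partial_{x+L/2}\ln\det T\prec\lambda^2L^{-2}$. For even $n$,

$$\partial_x\partial_{x+L/2}\ln\det T=-\frac{\lambda^2}{2L^2}\Phi(\zeta_x,\zeta_{x+L/2})+O_\prec(\lambda^2L^{-3}).\tag{5}$$

(ii) Let $r=\lceil\ln^2L\rceil$. Call the first and last $2r$ indices of $T$ its left and right edges. Let $X$ be the restriction of $1-T^{-1}/\mathbb E[p(0)^2]$ to the edges. Then $\|X\|\prec\lambda L^{-1/2}$, $\|\mathbb EX\|\prec\lambda^2/L$, and

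$$\partial_xX=\frac\lambda L\,g_xg_x^\dagger+O_\prec(\lambda L^{-3/2}),\tag{6}$$

where $(g_x)_j$ equals $\bar z_x^j\,\overline{\sqrt{\zeta_x}}$ on the left edge and $\bar z_x^j\sqrt{\zeta_x}$ on the right edge.

For $\tau\in[-1,1]$, let $N^\tau$ be a copy of $N$ with sitewise correlation $\tau$. Set $\zeta=\zeta_0(N)$ and $\zeta^\tau=\zeta_0(N^\tau)$.

**Lemma 3 (Coefficients).** There are $a,b,c>0$, depending only on $f$, such that

$$\frac14\int d\lambda\int_0^1d\tau\,\mathbb E\,\Phi(\zeta,\zeta^\tau)=a+O(L^{-c}),\qquad \frac14\int d\lambda\int_{-1}^0d\tau\,\mathbb E|\zeta\zeta^\tau|=b+O(L^{-c}).\tag{7}$$

The first relation also holds with $(\zeta,\zeta^\tau)$ replaced by $(\zeta_0,\zeta_{L/2})$ in the paired ensemble.

*Universality.* Theorem I is a special case of the following result.

**Theorem II (Universality of $S$).** For every gapped chain (1), and for noninteracting fermions,

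$$S=s_\infty L_A\ln2+\frac1L\int_{-\pi}^{\pi}\frac{dk}{2\pi}\left\{a\left[\Big(\frac{d\theta_k}{dk}\Big)^2-\frac13\right]+b\,\frac{\sin^2\theta_k}{\sin^2k}\right\}+O(L^{-1-c}).\tag{8}$$

Moreover, $S_m-S_m^{\rm NI}\prec1/L$, where $S_m^{\rm NI}$ is the entropy of the noninteracting eigenstate with the same signs.

*Proof of Theorem II.*

(a) *Noninteracting fermions.* Here $D_0=\det T(N)\det T(-N)$ with $n=L_A$. Hence $S_{\rm NI}=L_A\ln2+\int d\lambda\,F_L/\lambda^2$, where $F_L=\mathbb E\ln\det T$.

Consider the paired ensemble with $2L$ sites and $n=2L_A$. At $\tau=0$ the mean of $\ln\det T$ is $F_{2L}$. At $\tau=1$ the weights have period $L$, so $T$ splits into even and odd indices and the mean is $2F_L$. The $\tau$ derivative of the mean is the sum of $\mathbb E\,\partial_x\partial_{x+L}\ln\det T$ over the $L$ pairs. Equations (5) and (7) give

$$S_{\rm NI}(2L)-2S_{\rm NI}(L)=\frac a{2L}+O(L^{-1-c}).$$

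Summing over successive doublings yields $S_{\rm NI}/L=\sigma-a/(3L^2)+O(L^{-2-c})$.

The limit $\sigma=fs_\infty\ln 2$ does not depend on the initial $L$. Indeed, the entropy per site is uniformly approximated by finite combinations of averaged moments of the correlation matrix, and these converge at fixed $f$ [4].

(b) *Reduction to the edges.* Take $n=L_A+2r$. Let $P$ project onto the span of $z^r,\dots,z^{r+L_A-1}$ in the unweighted inner product, and let $\Delta=e^{i\theta}Pe^{-i\theta}-P$. After a shift by $z^r$, the space defining $D_\theta$ has the projection

$$\Pi=\begin{pmatrix}P+\Delta/2&-\Delta/2\\-\Delta/2&P+\Delta/2\end{pmatrix}.$$

The Fourier coefficients of $e^{i\theta}$ decay exponentially. Up to superpolynomially small errors, we may thus replace $P+\Delta$ by a projection for which $\Delta=\Delta_0\oplus(-\Delta_0)$ is supported on the two edges. Summing the geometric series for a half-line shows that, to the same accuracy,

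$$\Big|\sum_{jl}e^{ikj}(\Delta_0)_{jl}e^{-ik'l}\Big|=\left|\frac{\sin[(\theta_k-\theta_{k'})/2]}{\sin[(k-k')/2]}\right|.\tag{9}$$

The edge matrix belonging to $w'$ is $X'=X(-N)^{\mathsf T}$. Put $\mathbf X=X\oplus X'$. By Jacobi's identity for complementary minors, $D_\theta$ is a $\Pi$-independent factor times the determinant of $1-\mathbf X$ on the range of $1-\Pi$.

The same holds with $\Pi$ replaced by $P\oplus P$ or by $(P+\Delta)\oplus(P+\Delta)$. Both choices give $D_0$, because $e^{i\theta}$ commutes with the weights. Expand the three logarithms in $\mathbf X$, and subtract the mean of the last two from the first. The linear terms cancel, leaving

$$\ln\frac{D_\theta}{D_0}=\frac18{\rm Tr}\,[\Delta(X-X')]^2+O_\prec(\lambda^3L^{-3/2}).\tag{10}$$

With Eq. (4), this proves $S_m-S_m^{\rm NI}\prec1/L$.

(c) *Averaging.* Expanding two functions in products of signs shows that

$$\frac d{d\tau}\mathbb E[A(N)B(N^\tau)]=\sum_x\mathbb E[(\partial_xA)(N)\,(\partial_xB)(N^\tau)].$$

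Integrate from $\tau=0$ to $\tau=\pm1$, where $N^{\pm1}=\pm N$, and insert Eq. (6):

$$\mathbb E\ln\frac{D_\theta}{D_0}=\frac{\lambda^2}{4L^2}\sum_x\left[\int_0^1d\tau\,\mathbb E|g_x^\dagger\Delta g_x^\tau|^2+\int_{-1}^0d\tau\,\mathbb E|g_x^\dagger\Delta\overline{g_x^\tau}|^2\right]+O_\prec(\lambda^2L^{-3/2}).$$

The edges are a distance $L_A$ apart. Equation (9) at $k'\to k$ and $k'=-k$, with $k=k_x$, therefore gives

$$\mathbb E|g_x^\dagger\Delta g_x^\tau|^2=2\Big(\frac{d\theta_k}{dk}\Big)^2\,\mathbb E\,\Phi(\zeta,\zeta^\tau),$$

$$\mathbb E|g_x^\dagger\Delta\overline{g_x^\tau}|^2=2\,\frac{\sin^2\theta_k}{\sin^2k}\;\mathbb E\left[|\zeta\zeta^\tau|-{\rm Re}\,\big(e^{-2ikL_A}\zeta\zeta^\tau\big)\right].$$

Both prefactors are analytic in $k$. For $f<1/2$, the sum of the oscillating term is exponentially small. For $f=1/2$, the factor $e^{-2ikL_A}$ is $+1$ in one sector and $-1$ in the other, so that term cancels between them. Equations (4) and (7) now give the $\theta$-dependent part of Eq. (8).

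(d) *Parity.* The constraint in each sector adds $\pm\mathbb E[S_m\prod_xN_x]$ to the average. For any $A$, the modulus of $\mathbb E[A\prod_xN_x]$ is at most $\mathbb E|\partial_0A|$, and also at most $\mathbb E|\partial_0\partial_{L/2}A|$. Apply the first bound to the trace in Eq. (10) and the second to $\ln D_0$. By Lemma 2, the added term is $O_\prec(L^{-3/2})$. ∎

*Proof of Theorem I.* In the Ising model, $\sin^2\theta_k/\sin^2k=|h+e^{ik}|^{-2}$ has mean $1/|1-h^2|$. Also,

$$\frac{d\theta_k}{dk}=\sum_{j\ge0}(-h)^j\cos jk\quad(h<1),\qquad \frac{d\theta_k}{dk}=-\sum_{j\ge1}(-h)^{-j}\cos jk\quad(h>1).$$

Its mean square is $(|1-h^2|^{-1}+\mathbb 1_{h<1})/2$. Insert these values in Eq. (8). ∎

*Summary and discussion.* We determined the first nonvanishing correction to the volume law for the gapped chains (1). The model enters only through two integrals of the Bogoliubov angle. In the Ising model, the correction diverges on approaching the critical field and contains an extra constant in the ferromagnetic phase. That constant is fixed by the finite-size correction of noninteracting fermions.

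The coefficients $a$ and $b$ are given by the limits (7), which we have not evaluated in closed form. The error terms are not uniform as $h\to1$, and small chains need not be in the asymptotic regime. For example, the fits of Ref. [5] give $1.294$ and $1/1.028$ for the two amplitudes that Corollary II shows to be equal. Describing the crossover at $|h-1|\sim1/L$ is a natural next step.

---

# Supplemental Material

Throughout, $L$ is large, $|x-y|$ is the distance on the ring, and $C,c>0$ depend only on $f$.

## S1. Entropy of an eigenstate and basic identities

If $N_k=-N_{-k}$, exactly one of the fermion modes $\pm k$ is occupied, and the $2\times2$ momentum block of the covariance matrix $iJ$ is $\pm1$. If $N_k=N_{-k}$, that block is plus or minus the Bogoliubov-de Gennes matrix divided by $\varepsilon_k$. After a $k$-independent rotation, it reads

$$\frac{N_k-N_{-k}}2+\frac{N_k+N_{-k}}2\begin{pmatrix}0&e^{i\theta_k}\\e^{-i\theta_k}&0\end{pmatrix}.$$

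Hence $\det(1+\lambda[iJ]_A)=D_\theta$. Each pair $\pm\nu$ of eigenvalues of $[iJ]_A$ contributes to $S_m$ the amount [4,8]

$$\ln2-\sum_{j\ge1}\frac{\nu^{2j}}{2j(2j-1)}=\ln2+\frac12\int_0^1\frac{d\lambda}{\lambda^2}\ln(1-\lambda^2\nu^2).$$

This is Eq. (4).

The next identities and bounds hold for arbitrary weights in $[1-\lambda,1+\lambda]$. The matrix $K$ is an orthogonal projection, so $v_x=\sum_{y\ne x}|K_{xy}|^2$. Also $\sum_x\rho_x=L$.

Put $\tilde p(z)=z^n\overline{p(1/\bar z)}$. The polynomial $p$ has no zeros in the closed unit disk, and the Christoffel-Darboux formula holds [9]:

$$\mathcal K(z,z')=\frac{p(z)\overline{p(z')}-\tilde p(z)\overline{\tilde p(z')}}{1-z\bar z'},\qquad\text{so}\qquad |K_{xy}|=\frac{|\psi_x\wedge\psi_y|}{L|z_x-z_y|}.\tag{S1}$$

Here $\psi_x=\sqrt{w_x}\,(p(z_x),\tilde p(z_x))$, and $\wedge$ is the $2\times2$ determinant.

Multiplying $w_x$ by $1+\delta$ is a rank-one change of $T$. Marking the new quantities by a check, we have

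$$\check{\mathcal K}(z,z')=\mathcal K(z,z')-\frac{\gamma_xw_x}L\mathcal K(z,z_x)\mathcal K(z_x,z'),\qquad \gamma_x=\frac\delta{1+\delta K_{xx}},\qquad|\gamma_x|\le\frac1{v_x}.\tag{S2}$$

For a sign flip this gives $|\gamma_x|\rho_x\le C\lambda\tilde\rho_x$ and

$$\frac{\check p(0)^2}{p(0)^2}=1-\frac{\gamma_x\rho_x}L,\qquad 2\lambda|\zeta_x|=|\gamma_x|\rho_x\frac{p(0)}{\check p(0)}.\tag{S3}$$

Infinitesimally, $\partial K_{uu'}/\partial\ln w_y=-K_{uy}K_{yu'}$ for $y\ne u,u'$, and $\partial K_{yy}/\partial\ln w_y=v_y$.

For an interval $I$, let $M_I=|I|^{-1}\sum_{x\in I}\psi_x\psi_x^\dagger$. On $I$, the commutator $(z_x-z_y)K_{xy}$ has rank at most two and norm at most $C|I|/L$. Therefore

$$\det M_I=\frac{L^2}{2|I|^2}\sum_{x,y\in I}|z_x-z_y|^2|K_{xy}|^2\le C.\tag{S4}$$

The entries of $K$ with $2^i\le|x-y|<2^{i+1}$ thus form blocks of bounded Hilbert-Schmidt norm and bounded overlap. Summing over $i$ gives the first two of the bounds

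$$\big\|(|K_{xy}|)\big\|\le C\ln L,\qquad\sum_{x\in I,\,y\notin I}|K_{xy}|^2\le C\ln L,\qquad\Big|\sum_{x\in I}\Big(K_{xx}-\frac nL\Big)\Big|\le C\ln^2L.\tag{S5}$$

For the third, use the weights $w^t$ with $0\le t\le1$. The $t$ derivative of the sum is $\sum_{x\in I,y\notin I}|K_{xy}|^2\ln(w_x/w_y)$.

The *gas* is the determinantal process $\mathcal X\subset\mathbb Z_L$ with kernel $K$. It gives an $n$-point set a probability proportional to $\prod_xw_x\prod_{x<y}|z_x-z_y|^2$. The statistic $\mathcal X(\chi)=\sum_{u\in\mathcal X}\chi_u$ has variance $\frac12\sum_{u,y}(\chi_u-\chi_y)^2|K_{uy}|^2\le\sum_u\chi_u^2$.

Increasing functions of the occupations of disjoint sets $B,B'$ have nonpositive covariance in the gas [10]. Suppose $g,g'$ depend on such sets and change by at most $C$ per occupation number. Then

$$|{\rm Cov}_{\rm gas}(g,g')|\le C'\sum_{u\in B,\,y\in B'}|K_{uy}|^2.\tag{S6}$$

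Following Newman [11], one obtains this for real functions by considering $C|\mathcal X\cap B|\pm g$ and $C|\mathcal X\cap B'|\pm g'$.

Finally, let $Z$ be a real function of independent variables, and let $Z_i$ be its value after resampling the $i$th one. For $m\ge2$ [12],

$$\|(Z-\mathbb EZ)_+\|_m\le2\sqrt m\,\Big\|\Big[\mathbb E'\sum_i(Z-Z_i)_+^2\Big]^{1/2}\Big\|_m,\tag{S7}$$

where $\mathbb E'$ averages over the resampling.

## S2. Derivation of Lemma 1

The difficulty is that the ratio of the weights can be of order $L^3$, so the gas might freeze. Step 1 uses an Imry-Ma count [13] to show that it does not freeze completely. Steps 4–6 improve this by combining the mechanism of Ref. [14] with a pigeonhole over scales, as in high-contrast homogenization [15]. Step 7 closes the estimate in the manner of Ref. [16].

We may take $z_x=e^{2\pi ix/L}$. The letter $q$ denotes a quantity bounded by $(\ln\ln L)^C$, and $Q$ one bounded by $e^q$. Both may change from line to line. An event is *overwhelming* if it fails with probability at most $L^Ce^{-\ln^3L}$. We write $\rho(I)=\sum_{x\in I}\rho_x$. Stationarity gives $\mathbb E\rho_x=1$.

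**Step 1: Regular intervals.** Let $\ell_0=\lceil\ln^5L\rceil$ and $d=\lceil2\log_2\ell_0\rceil$. Call a block of $\ell_0$ sites *good* if it has at least $\ell_0/2+\sqrt{\ell_0}$ plus signs and no run of $d$ minus signs. This has probability at least $c$. We claim that a good block contains a site with $v_x\ge1/Q$, whatever the weights outside it.

By Eq. (S5) and Chebyshev's inequality, with gas probability $1-o(1)$ the block holds at least one particle and fewer particles than plus signs. A closest pair formed by a vacant plus site $x$ and an occupied site $y$ has only minus signs in between, so $|x-y|\le d$.

Moving the particle from $y$ to $x$ multiplies the probability by at least $e^{\mathcal X(\chi)}$, where $\chi_u=2\ln|(z_x-z_u)/(z_y-z_u)|$ and $\chi_x=\chi_y=0$. Sites within distance $\ell_0^3$ of $\{x,y\}$ contribute at most $Cd\ln\ell_0$ in modulus.

On the remaining arc, $\chi$ has zero sum by reflection and total variation at most $Cd/\ell_0^3$. Its contribution has mean $o(1)$, by Eq. (S5) and summation by parts, and variance at most $Cd^2/\ell_0^3$. With gas probability $1-o(1)$, it is therefore bounded by one for all pairs at once.

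Hence, for some fixed pair, the move is available with probability at least $1/(2\ell_0^2)$ and costs a factor of at most $Q$. Both $1-K_{xx}$ and $K_{xx}$ are then at least $1/Q$, as claimed.

Choose $\ell_1\le Q$ large enough. By Hoeffding's inequality, it is overwhelming that every interval $I$ of length $\ell_1$ contains $c\ell_1/\ell_0$ disjoint good blocks. We call such an interval *regular*. Subtracting the second bound of Eq. (S5) from $\sum_{x\in I}v_x$ gives

$$\sum_{u\ne u'\in I}|K_{uu'}|^2\ge1.\tag{S8}$$

This holds for all weights outside $I$, and also after two flips inside it.

**Step 2: Comparison with columns of $K$.** Let $B_x=(x,x+\ell_1]$ be regular. Let $z=z_x$, or let $|z|=r_0\equiv1-1/L$ with $z_x$ the nearest node. Suppose that $e_y=\xi\wedge\psi_y/(L|z_y-z|)$ satisfies $|e_y|\le1$ on $B_x$.

By Eqs. (S1) and (S8), some $u,u'\in B_x$ have $|\psi_u\wedge\psi_{u'}|\ge1/\ell_1$. Cramer's rule expresses $\xi$ through $\psi_u$ and $\psi_{u'}$, with coefficients at most $C\ell_1^2$. Thus

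$$|\xi|^2\le Q\rho(B_x),\qquad|e_y|\le Q\sum_{u\in B_x}|K_{yu}|\quad(z_y\ne z).\tag{S9}$$

We apply this to two unit vectors, whose moduli have the required form by Eq. (S1).

The first is $e^x_y=K_{yx}/\sqrt{v_x}$ for $y\neq x$, with $e^x_x=0$. Here $\xi=\psi_x/\sqrt{v_x}$. Together with Eq. (S5), we get on the overwhelming event

$$\tilde\rho_x\le Q\rho(B_x),\qquad\|A\|\le Q,\quad\text{where }A_{yx}=\delta_{yx}+|e^x_y|.\tag{S10}$$

The second is $e_y=\sqrt{w_y/[L\mathcal K(z,z)]}\,\mathcal K(z_y,z)$ with $|z|=r_0$. Define $\omega=\tilde p/p$ and

$$\Lambda(z)=(1-|z|^2)\mathcal K(z,z)=|p(z)|^2\big(1-|\omega(z)|^2\big).$$

Here $|\xi|^2\ge(1-|\omega|^2)^{-1}$ and $\partial\ln\Lambda/\partial\ln w_y=-|e_y|^2$. Therefore

$$\Big|\frac{\partial\ln\Lambda(z)}{\partial\ln w_y}\Big|\le Q\sum_{u\in B_x}|K_{yu}|^2,\qquad\mathbb E\ln^2\big(1-|\omega(z)|^2\big)\le q.\tag{S11}$$

For the expectation we used $\mathbb E\rho_u=1$ and, when $B_x$ is not regular, the Schwarz bound $|\omega(z)|\le|z|$. Note also that $|\ln\Lambda|\le C\ln L$ for all weights.

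**Step 3: Self-averaging.** Suppose that functions $g_x$ of the weights satisfy

$$|g_x|\le G,\qquad\Big|\frac{\partial g_x}{\partial\ln w_y}\Big|\le G\sum_{u\in(x,x+\ell]}|K_{uy}|^2\quad\text{for }y\notin(x,x+\ell].\tag{S12}$$

If $\eta\le1\le G$ and $\ell(G/\eta)^3\ln^7L\le D\le L/2$, then it is overwhelming that

$$\Big|\frac1D\sum_{x=1}^D(g_x-\mathbb Eg_x)\Big|\le\eta .$$

To see this, cut $[1,D]$ into $\lceil(G/\eta)^2\ln^4L\rceil$ nearly equal intervals $J$. In $\sum_{x\in J}g_x$, deform all weights outside $J$ to one. By Eq. (S5), this changes the sum by at most $CG\ell\ln^2L$, so the total error is $o(\eta D)$. The deformed sums are independent, and Hoeffding's inequality applies.

The argument is unchanged if the derivative bound requires $(x,x+\ell]$ to be regular.

**Step 4: The mean density.** Let $d_j=\sum_xK_{xx}\bar z_x^j$. We show that, for some $\ell_2\le Q$,

$$\sum_{1\le j\le L/(2\ell_2)}\frac{\mathbb E|d_j|^2}{j^2}\le q.\tag{S13}$$

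Apply Step 3 to $\ln\Lambda$ with $\eta=1$, and call the resulting length $\ell_2$. By Eq. (S11), the average $\ell_2^{-1}\sum_{x=1}^{\ell_2}\ln|p(zz_x)|^2$ has variance at most $q$ for every $|z|=r_0$. Write $\ln p=\sum_jc_jz^j$. Stationarity gives $\mathbb Ec_j=0$ for $0<j<L$. Parseval's identity then yields $\sum_{1\le j\le L/(2\ell_2)}\mathbb E|c_j|^2\le q$.

To compare $c_j$ with $d_j$, let $Z$ be multiplication by $z_x$, and view $K$ as the projection onto polynomials in the weighted inner product. Put $g=Zp/(Z-z)$, $H_1(z)=\langle p,g\rangle$, and $H_2(z)=\langle\tilde p,g\rangle$. The reproducing property and Eq. (S1) give $H_1-\omega H_2=1$.

Equation (S1) also says that $K-ZKZ^{-1}=|p\rangle\langle p|-|\tilde p\rangle\langle\tilde p|$. Since $(1-K)g=z(1-K)Z^{-1}g$,

$$|H_1|^2-|H_2|^2=(1-|z|^2)\,\|(1-K)Z^{-1}g\|^2\ge0.$$

Hence $|H_2|\le1/(1-|\omega|)$.

For a polynomial $F$, split

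$$\frac F{Z-z}=\frac{F-F(z)p/p(z)}{Z-z}+\frac{F(z)}{p(z)}\,\frac p{Z-z}.$$

The first map preserves the polynomials. It is nilpotent plus rank one, with trace $-p'(z)/p(z)$. By Eq. (S1), the compression of the second has trace $H_1'-\omega H_2'=\omega'H_2$. The total trace is $\sum_{j\ge1}d_jz^{j-1}$. Thus $W=\sum_{j\ge1}(c_j+d_j/j)z^j$ satisfies

$$|W'|=|\omega'H_2|\le\frac{2|\omega'|}{1-|\omega|^2}.$$

It follows that $-4\ln(1-|\omega|^2)-|W|^2$ is subharmonic. It vanishes at the origin, so its mean over $|z|=r_0$ is nonnegative. Equation (S11) and Parseval's identity now give Eq. (S13).

**Step 5: A scale at which the gas fluctuates.** Let $\kappa=\lceil\ln^8L\rceil$, $\ell\le Q$, and $D=\kappa\ell$. Let $\chi^x_u$ be the ramp that rises linearly from $0$ at $u=x$ to $1$ at $u=x+\ell$. Define

$$\mathcal Z_x=\exp\Big[2\pi i\Big(\frac{nx}L+\sum_{u\in\mathcal X\cap(x,x+\ell]}\chi^x_u\Big)\Big].$$

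The average $D^{-1}\sum_{x=1}^D\mathcal Z_x$ tends to zero in mean square over gas and signs, for three reasons:

- Its gas variance is at most $C\ell\ln L/D$, by Eqs. (S5) and (S6).
- By Eq. (S6), the gas means of the $\mathcal Z_x$ satisfy Eq. (S12) with $G=C$, so they self-average.
- By stationarity, the overall mean of $\mathcal Z_x$ is proportional to $e^{2\pi inx/L}$, whose average is $O(1/D)$.

On the other hand, $\mathcal Z_x\bar{\mathcal Z}_y=\exp\{2\pi i[\mathcal X(\chi)-\mathbb E\mathcal X(\chi)]\}$ for the trapezoid $\chi=\chi^x-\chi^y$. Since $\cos t\ge1-t^2/2$, some such trapezoid has total variance at least $1/40$.

We next bound the variance, over the signs, of its gas mean $\sum_u\chi_uK_{uu}$. The $d_j$ are uncorrelated by stationarity, so this variance is at most

$$C\sum_{j=1}^{L/2}\frac{\mathbb E|d_j|^2}{j^2}\,\min\Big(\frac{jD}L,\,1,\,\frac L{j\ell}\Big)^2.$$

Take $\ell=\kappa^i\ell_2^3$. Since $\sum_{j\le L/2}|d_j|^2\le L^2$, the terms with $j>L/(2\ell_2)$ contribute at most $C\ell_2^4/\ell^2=o(1)$. For each $j$, the squared minimum has a bounded sum over $i$. By Eq. (S13), there is thus an $i\le q$ for which this variance is below $1/80$ for all the trapezoids.

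For that $i$, one of them has mean gas variance at least $1/80$. Using $\sum_u(\chi_{u+y}-\chi_u)^2\le2\min(|y|,D)$ and Eq. (S4), we obtain

$$\frac1{80}\le\sum_y\min(|y|,D)\,\mathbb E|K_{0y}|^2\le C\sum_{j\ge0}\min(1,2^{-j}D)\,\mathbb E\det M_{I_j},$$

where $|I_j|=\min(2^{j+2},L)$. Since $\det M_I\le C$, the terms with $2^j>C'D$ supply less than half of this lower bound. At most $q$ terms remain. Hence $\mathbb E\det M_I\ge1/q$ for intervals of some length $\ell_3\le Q$.

**Step 6: Spreading of $\rho$.** By Eq. (S4), $g_x=(\det M_{(x,x+\ell_3]})^{1/2}$ is a Hilbert-Schmidt norm of a block of $K$, with bounded weights. It satisfies Eq. (S12) with $G=C$, and $\mathbb Eg_x\ge1/q$.

Apply Step 3 and the concavity of $\sqrt{\det}$ on positive $2\times2$ matrices. For some $\ell_4\le Q$, it is overwhelming that $\det M_I\ge1/q$ whenever $|I|$ is a multiple of $\ell_4$.

For adjacent intervals $I,I'$ of equal such length,

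$$\det M_{I'}\,{\rm Tr}(M_{I'}^{-1}M_I)\le\det(M_I+M_{I'})\le C.$$

Thus $M_I\le qM_{I'}$, and so $\rho(I\cup I')\ge(1+1/q)\rho(I)$. Iterating, for any prescribed $\eta\ge1/Q$ there is a length $R$, again of the form $e^q$, such that

$$\rho_*\equiv\max_x\rho_x\le\eta RY_*\le\eta L,\qquad Y_*\equiv\max_{|I|=R}\frac{\rho(I)}R.\tag{S14}$$

**Step 7: Closing the estimate.** The factors $Q$ in this step come from Step 2 and do not depend on $\eta$. We choose $\eta$ so that $Q\eta\ln L=o(1)$, and work on the overwhelming events above.

Let $\phi_y=\sqrt{w_y}\,p(z_y)$. For a change of signs, set $\delta\phi=[\check p(0)/p(0)]\check\phi-\phi$. For a flip at $x$, Eq. (S2) gives $\delta\phi_y=-\gamma_xK_{yx}\phi_x$ when $y\ne x$. At $y=x$ we use $(1+\delta)/(1+\delta K_{xx})^2\le1/(4v_x)$. Altogether $\sum_y|\delta\phi_y|^2\le C\tilde\rho_x$.

Now change one or both signs at $x$ and $x'=x+L/2$. Put $\hat\rho_x=\rho(B_x)+\rho(B_{x'})$. Applying the last bound and Eqs. (S3) and (S10) to each flip in turn gives

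$$\sum_y|\delta\phi_y|^2\le Q\hat\rho_x,\qquad\Big|\frac{\check p(0)^2}{p(0)^2}-1\Big|\le\frac{Q\hat\rho_x}L=o(1).$$

Off $\{x,x'\}$, the vector $\delta\phi$ is a combination of $e^x$ and $e^{x'}$. These are almost orthonormal there, because by Eq. (S1) each has weight at most $Q\rho_*/L=o(1)$ at distances of at least $L/4$ from its center. Hence $|\delta\phi_y|\le Q\sqrt{\rho_*}\,(A_{yx}+A_{yx'})$ for all $y$.

For $Y=\rho(I)/R$ with $|I|=R$, it follows that

$$(Y-\check Y)_+\le\frac{Q\hat\rho_x}LY+\frac{Q\sqrt{\rho_*}}R\sum_{y\in I}(A_{yx}+A_{yx'})\sqrt{\rho_y}.$$

By Eqs. (S10) and (S14), the sum of the squares over $x$ is at most $Q\rho_*(Y^2/L+Y/R)\le Q\eta Y_*^2$. Off the overwhelming events it is at most $L^3$.

Apply Eq. (S7) to the independent pairs, with $m=\ln L$. Since $\mathbb EY=1$ and $\|Y_*\|_m\le L^{1/m}\|Y\|_m$, we get

$$\|Y_*\|_m\le C+C\sqrt{Q\eta\ln L}\;\|Y_*\|_m .$$

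Thus $\|Y_*\|_m\le C$ and $\|\rho_*\|_{\ln L}\le CR=L^{o(1)}$. Markov's inequality gives $\rho_*\prec1$. Equations (S10) and (S3) complete the proof. ∎

## S3. Derivation of Lemma 2

(i) For $y=x+L/2$, the determinant formula for a rank-two change gives

$$4\,\partial_x\partial_y\ln\det T=N_xN_y\ln\big(1-\gamma_x\gamma_y|K_{xy}|^2\big).$$

By Eq. (S1), $|K_{xy}|^2\le\rho_x\rho_y/L^2$. For even $n$,

$$|K_{xy}|^2=\frac{\rho_x\rho_y}{L^2}\sin^2[\arg p(z_x)-\arg p(z_y)].$$

The sign of $\gamma_x$ is $-N_x$. Equation (S2) shows that $p_+(z_x)/p_-(z_x)>0$, so $\arg\zeta_x=2\arg p(z_x)$. Expanding the logarithm and using Eq. (S3) and Lemma 1 proves (i).

(ii) Write $p(z)=p(0)\sum_j\pi_jz^j$. Let $\mathcal E$ be the sum of $|\pi_j|$ over edge indices $j\ne0$, and let $\kappa_j$ be the coefficient of $z^j$ in $\mathcal K(z,z_x)$. The resolvent identity gives

$$\partial_x(T^{-1})_{jl}=-\frac\lambda L\,\kappa_{j,+}\overline{\kappa_{l,-}}=-\frac\lambda L\,\kappa_{j,-}\overline{\kappa_{l,+}}.\tag{S15}$$

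Expanding Eq. (S1) at $z=0$ and at $z=\infty$ yields

$$\kappa_j=p(0)\,\bar z_x^j\,[1+O(\mathcal E)]\times\begin{cases}\overline{p(z_x)}&\text{on the left edge},\\ p(z_x)&\text{on the right edge},\end{cases}\tag{S16}$$

with no error for $j=0$.

By Eq. (S3), $\partial_x\ln p(0)\prec\lambda/L$. Equation (S7) then gives $X_{00}\prec\lambda L^{-1/2}$.

Off-diagonal entries of $X$ have zero mean, since shifting the signs multiplies them by a nontrivial phase. Moreover, $(T^{-1})_{j0}=p(0)^2\pi_j$, and Eqs. (S15) and (S16) give $\partial_xX_{j0}\prec\lambda(1+\mathcal E)/L$. For fixed $m$ and $\eta$, Eq. (S7) therefore implies

$$\|\mathcal E\|_m\le\lambda L^{-1/2+\eta}\,(1+\|\mathcal E\|_m).$$

Hence $\mathcal E\prec\lambda L^{-1/2}$, and Eq. (6) follows.

Finally, Eq. (S1) shows that each diagonal edge entry of $T^{-1}$ is $p(0)^2[1+O(\mathcal E^2)]$. So $\|\mathbb EX\|\prec\lambda^2/L$. The bound on $\|X\|$ follows from Eqs. (6) and (S7). ∎

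## S4. Derivation of Lemma 3

*Convergence.* Fix a small $\eta>0$. By Lemma 1, the ranges $1-\lambda<L^{-\eta}$ and $1-\tau<L^{-\eta}$ contribute $O_\prec(L^{-\eta})$ to the integrals. We discard them and put $\epsilon=1-\lambda$.

Let $P_n$ be the unweighted projection onto polynomials of degree less than $n$. The vector $u_x=\mathcal K(z_x,0)$ solves $(1-P_n)u=0$ and $P_n(wu-1)=0$. For a trial vector $\varphi$, define in the normalized $\ell^2$ norm

$$\mathcal R=\|(1-P_n)\varphi\|^2+\|P_n(w\varphi-1)\|^2 .$$

Since $\epsilon\le w\le2$,

$$c\,\epsilon^2\|u-\varphi\|^2\le\mathcal R\le C\|u-\varphi\|^2.\tag{S17}$$

Equations (S1) and (S2) and Lemma 1 give $\partial_yu_x\prec\epsilon^{-1}/|x-y|$ for $y\ne x$. Let $\varphi_x$ be the expectation of $u_x$ conditioned on the signs within distance $R=\lfloor L^{1/4}\rfloor$ of $x$. The Efron-Stein inequality and Eq. (S17) give $\mathbb E\mathcal R\prec\epsilon^{-2}L^{-1/4}$.

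Now use this same local function on any ring with $L\le L'\le2L$ and $|n'-fL'|\le\sqrt{L'}$. Because $\mathbb E[w_x\varphi_x]=1$, the quantity $\mathbb E\mathcal R$ consists of two Riemann sums. They run over the spectral densities of $\varphi$ and $w\varphi$, at frequencies outside and inside $[0,n'/L')$, respectively.

These densities do not depend on the ring. They are trigonometric polynomials of degree $2R$, bounded by $CR\epsilon^{-2}$. Changing the ring therefore changes $\mathbb E\mathcal R$ by at most $C\epsilon^{-2}(R^2/L+R/\sqrt L)$. Pairing adds a cross-spectral density, which by the Cauchy-Schwarz inequality at most doubles the result. So, on all these rings and in both ensembles,

$$\mathbb E|u_x-\varphi_x|^2\prec\epsilon^{-4}L^{-1/4}.$$

The spatial mean of $u$ is $p(0)^2\ge1/2$. It obeys the same mean-square bound around $\mathbb E\varphi$. Fixing $N_x=\pm1$ increases these bounds by a factor of at most $C/(1-\tau)$.

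For small $\eta$, it follows that $\zeta_x$ is within $L^{-c}$ of $\varphi_{x,+}\varphi_{x,-}/\mathbb E\varphi$, except with probability $L^{-c}$. Since $\zeta_x\prec1$, we may truncate this local function at a small power of $L$. It then approximates $\zeta_x$ in mean square, with an error that is a negative power of $L$.

In the paired ensemble, the windows around two antipodal sites have the same joint law as one window of $(N,N^\tau)$. Hence all versions of each integral in Lemma 3 agree to $O(L^{-c})$ for sizes between $L$ and $2L$. Summing over doublings proves Eq. (7).

*Positivity.* Both integrands are nonnegative, so it suffices to consider small $\lambda$. By the M. Riesz theorem, $P_n$ is bounded on $\ell^4(\mathbb Z_L)$ uniformly in $n$ and $L$. The Neumann series then gives $u=1-\lambda\xi+O(\lambda^2)$ in the normalized $\ell^4$ norm, with $\xi=P_nN$. By stationarity, the same expansion holds for $u_0$ in $L^4$ of the signs.

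Also $p(0)=1+O(\lambda)$, and $\mathbb E({\rm Im}\,\xi_0)^2\to f/2$ because $\mathbb E|\xi_0|^2=n/L$ and $\mathbb E\xi_0^2\to0$. Using

$$\Phi(\zeta,\zeta^\tau)=2\,{\rm Im}\big(p_+\overline{p_+^\tau}\big)\,{\rm Im}\big(p_-\overline{p_-^\tau}\big),$$

with all polynomials evaluated at $z_0$, we find

$$\mathbb E\,\Phi(\zeta,\zeta^\tau)=2(1-\tau)[f+o(1)]\lambda^2+O(\lambda^3),\qquad\mathbb E|\zeta\zeta^\tau|=1+O(\lambda),$$

with error constants independent of $L$. Hence $a>0$ and $b>0$. ∎

As a check, inserting the first expansion in part (a) of the proof of Theorem II gives a finite-size term $-f\lambda^4/(12L)$ in $F_L$. This agrees with the term $L_A/(3L^2)$ in the fourth moment computed in Ref. [4].
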